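\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Proposition}{\hspace{\parindent}\bf Proposition}[section]
\newtheorem{Corollary}{\hspace{\parindent}\bf Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Classical solutions for nonlinear fractional diffusion equations
through the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short and self-contained proof that bounded weak solutions of
$$
\partial_tu+(-\Delta)^{\sigma/2}\varphi(u)=0,\qquad x\in\ren,\ t>0,
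$$
are classical whenever $0<\sigma<2$, $\varphi\in C^{1,\gamma}(\R)$ and
$\varphi'>0$. This theorem is due to V\'azquez, de Pablo, Quir\'os and
Rodr\'{\i}guez, under the further condition $1+\gamma>\sigma$, which is not
needed here. We truncate the operator and apply the maximum principle twice,
once to first differences and once to second differences. No heat kernel and no
previous regularity result are used.
\end{abstract}

\section{Introduction}\label{sec.intro}

The subject of this note is the regularity of solutions to
\begin{equation}\label{eq:main}
\partial_tu+L\varphi(u)=0\quad\text{in }Q=\ren\times(0,\infty),
\qquad L=(-\Delta)^{\sigma/2},
\end{equation}
where $N\ge1$, $0<\sigma<2$, and $L$ is the Fourier multiplier with symbol
$|\xi|^\sigma$. As in \cite{VPQR}, a \emph{weak solution} is a function
$u\in C([0,\infty):L^1(\ren))$ such that
$\varphi(u)\in L^2_{\rm loc}((0,\infty):\dot H^{\sigma/2}(\ren))$ and
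\begin{equation}\label{eq:weak}
\iint_Qu\,\partial_t\zeta
=\iint_Q(-\Delta)^{\sigma/4}\varphi(u)\,(-\Delta)^{\sigma/4}\zeta
\quad\text{for all }\zeta\in C_c^\infty(Q).
\end{equation}

\medskip

\noindent{\sc Classical solutions.} We prove the following result.

\begin{Theorem}\label{th:main}
Suppose that $\varphi\in C^{1,\gamma}(\R)$ for some $0<\gamma<1$, and that
$\varphi'>0$ in $\R$. If $u$ is a bounded weak solution of \eqref{eq:main},
then $\partial_tu$ and $(-\Delta)^{\sigma/2}\varphi(u)$ are bounded and H\"older
continuous in $\ren\times[\tau,\infty)$ for each $\tau>0$, and the equation holds
at every point of $Q$.
\end{Theorem}

With the additional hypothesis $1+\gamma>\sigma$, this is the main theorem of
V\'azquez, de Pablo, Quir\'os and Rodr\'{\i}guez \cite[Theorem 1.1]{VPQR}. The
H\"older exponents found there are recovered in Section~\ref{sec.comments}, and
improved if $\sigma>1$.

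Let us describe the method. We remove from $L$ the jumps shorter than $\eps$.
The resulting operator $L_\eps$ is bounded, so the approximate equation is an
ordinary differential equation in a Banach space. Its solutions $u_\eps$
converge to $u$; see Section~\ref{sec.approx}. The function
$v_\eps=\varphi(u_\eps)$ satisfies, pointwise,
$$
\partial_tv_\eps+aL_\eps v_\eps=0,\qquad a=\varphi'(u_\eps).
$$
In Section~\ref{sec.linear} we obtain two estimates for this linear equation.
The first gives a small H\"older exponent and only requires $a$ to lie between
two positive constants. It makes $a$ H\"older continuous, and then the second
gives more than $\sigma$ derivatives. Each is applied once.

The two proofs have the same pattern. At a point where a difference quotient is
largest we have a nonnegative function that vanishes. An algebraic identity
shows that this function is large on average in a nearby ball (in the first
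proof, that the sum of two such functions is). The operator, being nonlocal,
sees that ball, and the equation then bounds the quotient. For the second
differences $\delta^2_hg(x)=g(x+h)+g(x-h)-2g(x)$ the identity is
\begin{equation}\label{eq:doubling}
\delta^2_hg(x+h)+2\delta^2_hg(x)+\delta^2_hg(x-h)=\delta^2_{2h}g(x).
\end{equation}

\medskip

\noindent{\sc Earlier work.} The proof in \cite{VPQR} starts from the H\"older
continuity theorem of Athanasopoulos and Caffarelli \cite{AC}, which rests on
De~Giorgi's method; see also \cite{PQR}. It then freezes the coefficient,
represents the solution by Duhamel's formula, establishes decay and cancellation
for the singular kernel in that formula, and raises the regularity in several
rounds, separately in space and in time. The argument was adapted to bounded
domains in \cite{BFR}. Another possible route goes through the linear theory in
nondivergence form, namely H\"older estimates \cite{Sil14} followed by Schauder
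estimates \cite{JX,DZ}. Propositions~\ref{pr:holder} and~\ref{pr:schauder} below
are estimates of these two kinds, and the point is that for our equation each
has a direct proof of less than a page. H\"older estimates that are uniform with
respect to a truncation of the kernel were obtained, for far more general
equations, by Kim, Schleef and Schwab \cite{KSS}, who iterate a weak Harnack
inequality.

Several ingredients are borrowed. Maximizing over two or three points is the
method of Ishii and Lions \cite{IL}, used for nonlocal equations in \cite{BCI}.
The gain that the fractional Laplacian provides at such a maximum is the
mechanism of Kiselev, Nazarov and Volberg \cite{KNV} and of Constantin and Vicol
\cite{CV}; a frequency localized version is in \cite{WZ}. Taking the exponent
small in order to control the barrier is an idea of Silvestre \cite{Sil06}.
Schauder estimates by the maximum principle go back to Brandt \cite{Brandt}, and
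identities such as \eqref{eq:doubling} to Marchaud \cite{Marchaud}. Truncation is
a standard way of constructing solutions \cite{dTEJ}, and our convergence proof
is the uniqueness argument of Oleinik et al.\ \cite{OKC}. What we have not seen
elsewhere is the use of \eqref{eq:doubling} to derive the Schauder estimate, and
the combination of these tools into a proof of Theorem~\ref{th:main}. No result
from the papers just cited is used in the proofs.

\section{Properties of the truncated operator}\label{sec.operator}

Let $K(z)=c_{N,\sigma}|z|^{-N-\sigma}$, with the constant chosen so that
$\int_{\ren}(1-\cos(\xi\cdot z))K(z)\,dz=|\xi|^\sigma$. For $\eps>0$ we set
$$
L_\eps g(x)=\int_{|z|>\eps}\big(g(x)-g(x+z)\big)K(z)\,dz
=-\frac12\int_{|z|>\eps}\delta^2_zg(x)\,K(z)\,dz.
$$
This makes sense for continuous $g$ growing at most like $|x|^\alpha$,
$\alpha<\sigma$. The operator $L_\eps$ commutes with translations, and is bounded
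in $L^2(\ren)$ and in the space $C_0(\ren)$ of continuous functions vanishing at
infinity. Its symbol, $\int_{|z|>\eps}(1-\cos(\xi\cdot z))K(z)\,dz$, is
nonnegative and increases to $|\xi|^\sigma$ as $\eps\downarrow0$.

\medskip

\noindent\emph{Notation. } We write $\delta_hg(x)=g(x+h)-g(x)$, and
$\langle g\rangle_B$ for the mean value of $g$ in a ball $B$. Differences are
always taken in the space variable. Since $L_\eps$ does not regularize below the
scale $\eps$, increments are measured with
$$
\rho(h)=(|h|^2+\eps^2)^{1/2}.
$$
Note that $\rho(h)\ge\max\{|h|,\eps\}$ and $\rho(2h)\le2\rho(h)$.

\medskip

\noindent{\sc Two pointwise bounds.} The first one quantifies the maximum
principle.

\begin{Lemma}\label{lem:ball}
Let $B$ be a ball of radius $r\ge\eps$ whose centre lies at a distance between
$2r$ and $4r$ from $x$. If $\psi\ge0$ in $\ren$ and $\psi(x)=0$, then
$$
-L_\eps\psi(x)\ge\kappa\,r^{-\sigma}\langle\psi\rangle_B,
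\qquad\kappa=\kappa(N,\sigma)>0.
$$
\end{Lemma}

\noindent\emph{Proof. } We have
$-L_\eps\psi(x)=\int_{|z-x|>\eps}\psi(z)K(z-x)\,dz$, and $\eps<|z-x|<5r$ for
$z\in B$.
\qed

The second one says that small powers of $\rho$ are almost supersolutions.

\begin{Lemma}\label{lem:barrier}
If $0<\alpha<\sigma$, then
$L_\eps(\rho^\alpha)\ge-\eta(\alpha)\rho^{\alpha-\sigma}$ in $\ren$, where
$\eta(\alpha)>0$ does not depend on $\eps$ and tends to $0$ as $\alpha\to0$.
\end{Lemma}

\noindent\emph{Proof. } Put $r=\rho(h)$. Since
$\rho(h+z)^2+\rho(h-z)^2=2(r^2+|z|^2)$ and $s\mapsto s^{\alpha/2}$ is concave,
$\frac12\delta^2_z(\rho^\alpha)(h)\le(r^2+|z|^2)^{\alpha/2}-r^\alpha$. The
right-hand side is nonnegative, so we may integrate it against $K$ in the whole
space. After scaling we get the claim with
$$
\eta(\alpha)=\int_{\ren}\big((1+|z|^2)^{\alpha/2}-1\big)K(z)\,dz.
$$
This integral is finite for $\alpha<\sigma$, and its integrand decreases to zero
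as $\alpha\downarrow0$.
\qed

We also record that, by scaling, for $\beta>\sigma$ and $A_1,A_2>0$,
\begin{equation}\label{eq:scaling}
\int_{\ren}\min\{A_1|z|^\beta,A_2\}\,K(z)\,dz
=c(N,\sigma,\beta)\,A_1^{\sigma/\beta}A_2^{1-\sigma/\beta}.
\end{equation}

\section{The linear problem}\label{sec.linear}

Throughout this section $w\in C([0,T]:C_0(\ren))$ is differentiable in $t$ and
satisfies at every point
\begin{equation}\label{eq:linear}
\partial_tw+a(x,t)L_\eps w=f(x,t)\quad\text{in }\ren\times[0,T],
\qquad w(\cdot,0)=0.
\end{equation}
We assume that $0<\lambda\le a\le\Lambda$ and $|w|,|f|\le H$. The constants $C$
depend on $N,\sigma,\lambda,\Lambda,H$ and the exponents involved, but not on
$\eps$ or $T$.

\subsection{First differences}

\begin{Proposition}\label{pr:holder}
There is an exponent $0<\alpha<\min\{\sigma,2-\sigma\}$, depending only on
$N,\sigma,\lambda,\Lambda$, such that $|\delta_hw|\le C\rho(h)^\alpha$ for all
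$h\in\ren$.
\end{Proposition}

\noindent\emph{Proof. } Fix $\alpha$ in that range with
$4\Lambda\eta(\alpha)\le\lambda\kappa$, put $\omega=\rho^\alpha$, and let
$$
M=\sup_{x,y,t}\frac{w(x,t)-w(y,t)}{\omega(x-y)}.
$$
We may suppose that $M>0$. The quotient is continuous, and it tends to zero as
$|x|+|y|\to\infty$, uniformly in $t$. Hence $M$ is attained at some $(x,y,t)$,
with $t>0$. We work at this time, which we omit from the notation, and put
$h=x-y$, $r=\rho(h)$. Since $\partial_tw(x)-\partial_tw(y)\ge0$, the equation
gives
\begin{equation}\label{eq:upper}
a(x)L_\eps w(x)-a(y)L_\eps w(y)\le2H.
\end{equation}

By the definition of $M$, the functions
$$
\psi_1(z)=M\omega(z-y)+w(y)-w(z),\qquad\psi_2(z)=M\omega(z-x)+w(z)-w(x)
$$
are nonnegative, and $\psi_1(x)=\psi_2(y)=0$. Let $B$ be a ball of radius $r$
with centre at distance $3r$ from $x$. As $|h|\le r$, it is admissible in
Lemma~\ref{lem:ball} both for $x$ and for $y$. Its points are at distance at
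least $r$ from $x$ and from $y$, whence
$$
\psi_1(z)+\psi_2(z)=M\big(\omega(z-x)+\omega(z-y)-r^\alpha\big)\ge Mr^\alpha
\quad\text{in }B.
$$
Lemmas~\ref{lem:ball} and~\ref{lem:barrier} yield
\begin{align*}
L_\eps w(x)&=-L_\eps\psi_1(x)+ML_\eps\omega(h)
\ge\kappa r^{-\sigma}\langle\psi_1\rangle_B-\eta(\alpha)Mr^{\alpha-\sigma},\\
-L_\eps w(y)&=-L_\eps\psi_2(y)+ML_\eps\omega(-h)
\ge\kappa r^{-\sigma}\langle\psi_2\rangle_B-\eta(\alpha)Mr^{\alpha-\sigma}.
\end{align*}
We multiply these inequalities by $a(x)$ and $a(y)$ respectively, add them, and
compare with \eqref{eq:upper}:
$$
2H\ge\big(\lambda\kappa-2\Lambda\eta(\alpha)\big)Mr^{\alpha-\sigma}
\ge\tfrac12\lambda\kappa Mr^{\alpha-\sigma}.
$$
If $r\le1$, this gives $M\le4H/(\lambda\kappa)$. If $r>1$, then
$M=(w(x)-w(y))r^{-\alpha}\le2H$.
\qed

\subsection{Second differences}

\begin{Proposition}\label{pr:schauder}
Let $0<\theta<2-\sigma$, and assume in addition that
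$|\delta_ha|,\,|\delta_hf|\le H\rho(h)^\theta$ for all $h\in\ren$. Then
$$
|\delta^2_hw|\le C\rho(h)^{\sigma+\theta}\quad\text{for all }h\in\ren,
\qquad|L_\eps w|\le C.
$$
\end{Proposition}

\noindent\emph{Proof. } Put $\beta=\sigma+\theta<2$ and
$$
M=\sup_{x,h,t}\frac{|\delta^2_hw(x,t)|}{\rho(h)^\beta},
$$
which is finite because $\rho\ge\eps$. We may suppose that $M>0$. For $|z|>\eps$
we have $|\delta_z^2w|\le\min\{2M|z|^\beta,4H\}$, so \eqref{eq:scaling} gives
\begin{equation}\label{eq:interp}
\|L_\eps w\|_\infty\le CM^{\sigma/\beta}.
\end{equation}
It is therefore enough to bound $M$.

The quotient tends to zero as $|x|+|h|\to\infty$, uniformly in $t$, so $M$ is
attained at some $(x,h,t)$ with $t>0$. We again omit $t$, and put $r=\rho(h)$,
$g=\delta^2_hw$. Changing the signs of $w$ and $f$ if necessary, we have
$g(x)=Mr^\beta$ and $\partial_tg(x)\ge0$. Applying $\delta^2_h$ to
\eqref{eq:linear}, we find at the point $x$
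$$
\partial_tg+aL_\eps g
=\delta^2_hf-\sum_\pm\big(a(x\pm h)-a(x)\big)L_\eps w(x\pm h).
$$
Together with \eqref{eq:interp}, this implies
\begin{equation}\label{eq:upper2}
L_\eps g(x)\le C\big(1+M^{\sigma/\beta}\big)r^\theta.
\end{equation}

To bound $L_\eps g(x)$ from below, consider $\psi=Mr^\beta-g$, which is
nonnegative and vanishes at $x$. By \eqref{eq:doubling} and $\rho(2h)\le2r$, for
\emph{every} $z\in\ren$,
$$
\psi(z+h)+2\psi(z)+\psi(z-h)=4Mr^\beta-\delta^2_{2h}w(z)\ge(4-2^\beta)Mr^\beta.
$$
Average this over a ball $B$ of radius $r$ with centre at distance $3r$ from $x$.
We see that the mean value of $\psi$ is at least $(1-2^{\beta-2})Mr^\beta$ in one
of the balls $B+h$, $B$, $B-h$. All three are admissible in
Lemma~\ref{lem:ball}, and thus
$$
L_\eps g(x)=-L_\eps\psi(x)\ge\kappa(1-2^{\beta-2})Mr^\theta.
$$
Since $\beta<2$, comparison with \eqref{eq:upper2} gives
$M\le C(1+M^{\sigma/\beta})$. As $\sigma<\beta$, we conclude that $M\le C$.
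\qed

\section{Approximation}\label{sec.approx}

From now on $u$ and $\varphi$ are as in Theorem~\ref{th:main}, and
$R=\|u\|_\infty$. The equation is unchanged if we subtract $\varphi(0)$ from
$\varphi$ and continue $\varphi$ affinely outside $[-R,R]$. Hence we may assume
that
$$
\varphi(0)=0,\qquad0<\lambda\le\varphi'\le\Lambda,\qquad
|\varphi'(s_1)-\varphi'(s_2)|\le C|s_1-s_2|^\gamma\quad\text{in }\R.
$$
Being bounded and continuous in $L^1$, both $u$ and $v=\varphi(u)$ belong to
$C([0,\infty):L^2(\ren))$. By Plancherel's theorem, \eqref{eq:weak} becomes
\begin{equation}\label{eq:veryweak}
\iint_Qu\,\partial_t\zeta=\iint_Qv\,L\zeta
\quad\text{for all }\zeta\in C_c^\infty(Q).
\end{equation}

Take $u_{0,\eps}\in C_c(\ren)$ with $|u_{0,\eps}|\le R$ and
$u_{0,\eps}\to u_0:=u(\cdot,0)$ in $L^2(\ren)$. The map
$g\mapsto L_\eps\varphi(g)$ is globally Lipschitz in the Banach space
$X=C_0(\ren)\cap L^2(\ren)$. By Picard's theorem, the problem
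\begin{equation}\label{eq:approx}
\partial_tu_\eps+L_\eps\varphi(u_\eps)=0,\qquad u_\eps(\cdot,0)=u_{0,\eps},
\end{equation}
has a solution $u_\eps\in C^1([0,\infty):X)$. We write $v_\eps=\varphi(u_\eps)$
and $Q_T=\ren\times[0,T]$.

\begin{Lemma}\label{lem:approx}
We have $|u_\eps|\le R$, and $v_\eps\to v$ in $L^2(Q_T)$ as $\eps\to0$, for every
$T>0$.
\end{Lemma}

\noindent\emph{Proof. } \textsc{Step 1. The bound. } If $u_\eps>R$ somewhere in
$Q_T$, then for small $\mu>0$ the function $u_\eps-\mu t$ attains its maximum in
$Q_T$ at a positive time. At that point $\partial_tu_\eps\ge\mu$ and
$L_\eps\varphi(u_\eps)\ge0$, contradicting \eqref{eq:approx}. The lower bound is
analogous.

\noindent\textsc{Step 2. Convergence. } Let $V(t)=\int_0^tv(s)\,ds$. Taking test
functions with separated variables in \eqref{eq:veryweak}, we get
$\int(u_0-u(t))\phi=\int V(t)L\phi$ for all $\phi\in C_c^\infty(\ren)$, and by
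density for all $\phi\in H^\sigma(\ren)$. That is,
$|\xi|^\sigma\widehat V(t)=\widehat u_0-\widehat u(t)$. Since the symbol of
$L_\eps$ increases to $|\xi|^\sigma$, dominated convergence gives
$L_\eps V\to u_0-u$ in $L^2(Q_T)$.

Now put $E(t)=\int_0^t(v_\eps-v)(s)\,ds$. Integration of \eqref{eq:approx} in
time shows that
$$
u_\eps-u+L_\eps E=F_\eps,\qquad
F_\eps:=u_{0,\eps}-u-L_\eps V\to0\quad\text{in }L^2(Q_T).
$$
We multiply by $\partial_tE=v_\eps-v$ and integrate over $Q_T$. The operator
$L_\eps$ is symmetric and nonnegative, so
$\iint_{Q_T}L_\eps E\,\partial_tE=\frac12\int E(T)L_\eps E(T)\ge0$. Moreover,
$(u_\eps-u)(v_\eps-v)\ge\Lambda^{-1}(v_\eps-v)^2$. Therefore
$\|v_\eps-v\|_{L^2(Q_T)}\le\Lambda\|F_\eps\|_{L^2(Q_T)}\to0$.
\qed

\section{Classical solutions}\label{sec.classical}

We are ready to apply the linear estimates. The constants now depend on
$N,\sigma,\varphi,R$ and $\tau$, and still not on $\eps$.

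\medskip

\noindent\emph{Proof of Theorem~\ref{th:main}. }
\textsc{Step 1. Uniform estimates. } Fix $\tau>0$ and $\chi\in C^1(\R)$ with
$\chi(0)=0$ and $\chi=1$ in $[\tau/2,\infty)$. By \eqref{eq:approx},
$$
\partial_tv_\eps+aL_\eps v_\eps=0,\qquad a=\varphi'(u_\eps)\in[\lambda,\Lambda].
$$
Thus $w=\chi(t)v_\eps$ solves \eqref{eq:linear} for every $T$, with
$f=\chi'(t)v_\eps$. Both $w$ and $f$ are bounded by Lemma~\ref{lem:approx}, and
Proposition~\ref{pr:holder} gives
\begin{equation}\label{eq:first}
|\delta_hv_\eps|\le C\rho(h)^\alpha\quad\text{for }t\ge\tau/2.
\end{equation}
Put $\theta=\alpha\gamma<2-\sigma$. Since $v_\eps$ is bounded and
$\lambda|\delta_hu_\eps|\le|\delta_hv_\eps|$, we have
$$
|\delta_ha|+|\delta_hv_\eps|\le C|\delta_hv_\eps|^\gamma\le C\rho(h)^\theta
\quad\text{for }t\ge\tau/2.
$$
So Proposition~\ref{pr:schauder} applies to $w(x,t)=\chi(t)v_\eps(x,t+\tau/2)$.
With $\beta=\sigma+\theta$, it yields
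\begin{equation}\label{eq:second}
|\delta^2_hv_\eps|\le C\rho(h)^\beta,\qquad
|\partial_tv_\eps|=a|L_\eps v_\eps|\le C\quad\text{for }t\ge\tau.
\end{equation}

\noindent\textsc{Step 2. Passage to the limit. } By Lemma~\ref{lem:approx},
$v_\eps\to v$ almost everywhere in $Q$ along a sequence $\eps\to0$. In view of
\eqref{eq:first} and \eqref{eq:second}, $v$ has a continuous representative, and
for $t,s\ge\tau$ it satisfies
\begin{equation}\label{eq:limit}
|v(x,t)-v(y,s)|\le Cd,\qquad|\delta^2_hv(x,t)|\le C|h|^\beta,
\end{equation}
where $d=|x-y|^\alpha+|t-s|$. In particular $u=\varphi^{-1}(v)$ is continuous in
$Q$.

\noindent\textsc{Step 3. The equation. } Since $\beta>\sigma$ and $v$ is bounded,
the integral
$$
Lv(x,t)=-\frac12\int_{\ren}\delta^2_zv(x,t)\,K(z)\,dz
$$
converges absolutely. It is bounded for $t\ge\tau$, and is the uniform limit of
$L_\eps v$ there. By \eqref{eq:limit},
$|\delta^2_zv(x,t)-\delta^2_zv(y,s)|\le C\min\{|z|^\beta,d\}$, and hence, by
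\eqref{eq:scaling},
$$
|Lv(x,t)-Lv(y,s)|\le Cd^{\,\theta/\beta}\quad\text{for }t,s\ge\tau.
$$
Finally, letting $\eps\to0$ in $\iint v\,L_\eps\zeta=\iint\zeta\,L_\eps v$, we
get $\iint v\,L\zeta=\iint\zeta\,Lv$ for $\zeta\in C_c^\infty(Q)$. Thus
\eqref{eq:veryweak} says that $\partial_tu=-Lv$ in the sense of distributions.
As $u$ and $Lv$ are continuous in $Q$, the derivative $\partial_tu$ exists in the
classical sense and equals $-Lv$ everywhere.
\qed

\section{Extensions and comments}\label{sec.comments}

\noindent{\sc The H\"older exponent.} One more application of
Proposition~\ref{pr:schauder} gives explicit exponents. Let
$\nu=\min\{1,\sigma\}$.

\begin{Corollary}\label{cor:exponent}
In the situation of Theorem~\ref{th:main}, let $0<\theta\le\nu\gamma$ and
$\theta<2-\sigma$. Then, for $t,s\ge\tau>0$,
$$
|\partial_tu(x,t)-\partial_tu(y,s)|
\le C\big(|x-y|^\theta+|t-s|^{\theta/\sigma}\big).
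$$
\end{Corollary}

If $1+\gamma>\sigma$ we may take $\theta=\nu(1+\gamma)-\sigma$, which is the
exponent of \cite[Section 5]{VPQR}. For $\sigma>1$ larger values are allowed.

\medskip

\noindent\emph{Proof. } We use Marchaud's inequality \cite{Marchaud} in the
following form, valid also for $\eps=0$: if $g$ is bounded and
$|\delta^2_hg|\le C\rho(h)^p$ with $0<p\ne1$, then
\begin{equation}\label{eq:marchaud}
|\delta_hg|\le C\sum_{j\ge0}2^{-j}\min\{1,(2^j\rho(h))^p\}
\le C\rho(h)^{\min\{p,1\}}.
\end{equation}
It follows by iterating the identity
$\delta_hg=\frac12\delta_{2h}g-\frac12\delta^2_hg(\cdot+h)$.

All the estimates below hold for times bounded away from zero. By
\eqref{eq:second} and boundedness, we can apply \eqref{eq:marchaud} to $v_\eps$
with some $p>\sigma$, $p\neq1$. Hence \eqref{eq:first} holds with $\nu$ in place
of $\alpha$. Repeating the rest of Steps 1 and 2 above with the present $\theta$,
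we get $|\delta_hv|\le C|h|^\nu$ and $|\delta^2_hv|\le C|h|^{\sigma+\theta}$.
Then $|\delta^2_h\delta^2_zv|\le C\min\{|z|,|h|\}^{\sigma+\theta}$, and
\eqref{eq:scaling} gives $|\delta^2_hLv|\le C|h|^\theta$. Since $\theta<1$,
\eqref{eq:marchaud} yields $|\delta_hLv|\le C|h|^\theta$, which is the estimate
in space.

It follows that $\partial_tv=-\varphi'(u)Lv$ is also $C^\theta$ in space, and so
$$
|\delta^2_zv(x,t)-\delta^2_zv(x,s)|
\le C\min\{|z|^{\sigma+\theta},|t-s|\,|z|^\theta\}.
$$
As $\theta<\sigma$, the integral of the right-hand side against $K$ is finite,
and by scaling it equals $C|t-s|^{\theta/\sigma}$.
\qed

\noindent{\sc The class of solutions.} The energy condition on $\varphi(u)$ was
used only to arrive at \eqref{eq:veryweak}. Thus the results hold for every
bounded $u\in C([0,\infty):L^2(\ren))$ that satisfies \eqref{eq:veryweak}. By a
translation in time, they also hold if $u$ is only bounded in
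$\ren\times(\tau,\infty)$ for each $\tau>0$.

\medskip

\noindent{\sc Scope of the method.} Our maxima are taken over the whole space,
and we have not treated the local result for degenerate and singular
nonlinearities in \cite[Theorem 7.1]{VPQR}, nor the $C^\infty$ regularity in
\cite[Theorem 1.2]{VPQR}. Lemma~\ref{lem:ball} has no counterpart for the
Laplacian, and accordingly our constants are not uniform as $\sigma\to2$.

\end{document}
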